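# A short proof of the Bailey–Keating theorem on moments of moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bailey and Keating proved that, for positive integers $k$ and $\beta$, the moments of moments of the characteristic polynomial of a random $N\times N$ unitary matrix are polynomials in $N$ of degree $k^2\beta^2-k+1$, with leading coefficient given by an explicit integral. We deduce the whole theorem from one Gram determinant. Partial fractions give polynomiality. Fischer's inequality and dominated convergence give the degree and the leading coefficient, which appears as a $(k-1)$-fold integral of a positive function.

## 1. Introduction

Let $\mathbb E_N$ denote expectation over a Haar-distributed matrix $A\in U(N)$, and put $P(x)=\det(I-x^{-1}A)$. Integrals over the unit circle $\mathbb T$ and its powers are taken with respect to the uniform probability measure. The *moments of moments* are

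$$
\mathrm{MoM}_N(k,\beta)=\mathbb E_N\Big[\Big(\int_{\mathbb T}|P(x)|^{2\beta}\,dx\Big)^k\Big].
$$

**Theorem.** *Let $k,\beta$ be positive integers and let $d=k^2\beta^2-k+1$. There is a polynomial with rational coefficients, of degree exactly $d$, whose value at every integer $N\ge1$ is $\mathrm{MoM}_N(k,\beta)$. Its leading coefficient is*

$$
\gamma_{k,\beta}=\frac1{(2\pi)^{k-1}}\int_{\mathbb R^{k-1}}\frac{\det H(t)}{\prod_{1\le j<l\le k}(t_j-t_l)^{2\beta^2}}\,dt_1\cdots dt_{k-1}>0. \tag{1}
$$

*Here $t_k=0$, and $H(t)$ is the $k\beta\times k\beta$ matrix with entries*

$$
H_{(j,p),(l,q)}=\int_0^1\frac{s^{p+q}}{p!\,q!}\,e^{is(t_j-t_l)}\,ds
\qquad(1\le j,l\le k,\quad 0\le p,q<\beta).
$$

*For $k=1$, formula (1) means $\gamma_{1,\beta}=\det H$. In particular,*

$$
\mathrm{MoM}_N(k,\beta)=\gamma_{k,\beta}N^{d}+O(N^{d-1}).
$$

### Previous work

The asymptotic behaviour was conjectured by Fyodorov and Keating [FK]. The case $k=1$ is due to Keating and Snaith [KS], and the case $k=2$ was treated in [CK] and [KRRR]. Bailey and Keating [BK, Theorems 1.2 and 1.3] proved the theorem, with a different integral for $\gamma_{k,\beta}$. Their proof consists of a long asymptotic analysis of a $2k\beta$-fold contour integral, an argument that the resulting constant is nonzero, and a separate argument for polynomiality.

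The simplest earlier proof of the asymptotics that we know is that of Assiotis and Keating [AK]. It starts from the Schur polynomial formula of Bump and Gamburd [BG], passes through Young tableaux and Gelfand–Tsetlin patterns to the lattice points of a polytope, and applies a lattice point counting theorem. It does not give polynomiality. Assiotis, Eriksson and Ni [AEN] showed that the polytope is in general not integral, so Ehrhart's theorem gives only a quasi-polynomial. They also gave a separate combinatorial proof of polynomiality.

Barhoumi-Andréani [B] rederived the asymptotics using reproducing kernels and a local limit theorem. For real $\beta>0$ with $k\beta^2>1$, Fahs [F] found the order of magnitude by Riemann–Hilbert analysis. Assiotis and Najnudel [AN] recently proved the asymptotics in that range, and their analogue for all circular beta ensembles, using random orthogonal polynomials and the Hua–Pickrell stochastic zeta function.

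### What is new

The contribution of this note is the proof, together with the determinantal form (1) of the constant. Polynomiality for all $N\geq1$, the exact degree and the leading coefficient all follow from one identity, Lemma 1. We use no symmetric functions, tableaux, polytopes, lattice point estimates or contour integrals. We assume no earlier result on characteristic polynomials, not even the case $k=1$. The positivity of $\gamma_{k,\beta}$ is immediate because $H$ is a Gram matrix. Like [BK], we treat only integer $k$ and $\beta$.

The three lemmas below are proved in full, and each has antecedents.

- Lemma 1 is a confluent form of Dyson's formula for the eigenvalue correlation functions [D]. Formulas of this type are well known; see for example [AV].
- Lemma 2 is an elementary version of the iterated constant term method for the type A Kostant partition function [BV]. See also [Al, §2] for a related lemma.
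- Lemma 3 is a weak, integer-exponent version of the uniform bounds in [F] and [AN]. The plan of rescaling and then applying such a bound is also that of [AN]. In those papers the bound is the main difficulty, whereas the version needed here takes a few lines.

### Textbook facts used

1. **Weyl's formula.** The eigenvalues $z_1,\dots,z_N$ of $A$ have density $\frac1{N!}\prod_{a<b}|z_a-z_b|^2$ on $\mathbb T^N$.
2. **The confluent Vandermonde determinant.** Let $v(y)=(y^n)_{n=0}^{L-1}$ and $m_1+m_2+\dots=L$. The matrix with columns $v^{(p)}(y_r)/p!$, for $0\le p<m_r$, has determinant $\pm\prod_{r<s}(y_s-y_r)^{m_rm_s}$.
3. **The Cauchy–Binet formula.** If $U$ is an $L\times m$ matrix with $m\le L$, the Gram determinant of its columns is the sum of the squared moduli of its $m\times m$ minors.
4. **Fischer's inequality** [HJ, §7.8]. The determinant of a positive semidefinite block matrix is at most the product of the determinants of its square diagonal blocks. For $1\times1$ blocks this is Hadamard's inequality.

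## 2. A Gram determinant

Put $L=N+k\beta$ and

$$
F(x)=\mathbb E_N\prod_{j=1}^k|P(x_j)|^{2\beta}\qquad(x\in\mathbb T^k).
$$

By Fubini's theorem,

$$
\mathrm{MoM}_N(k,\beta)=\int_{\mathbb T^k}F(x)\,dx. \tag{2}
$$

Let $U$ be the $L\times k\beta$ matrix with columns $u_{j,p}=(n^px_j^n/p!)_{n=0}^{L-1}$, where $1\le j\le k$, $0\le p<\beta$, and $0^0=1$. The Gram matrix $G$ of these columns has entries

$$
G_{(j,p),(l,q)}=\sum_{n=0}^{L-1}\frac{n^{p+q}}{p!\,q!}\Big(\frac{x_j}{x_l}\Big)^n. \tag{3}
$$

**Lemma 1.** *For distinct $x_1,\dots,x_k\in\mathbb T$,*

$$
F(x)=\frac{\det G}{\prod_{j<l}|x_j-x_l|^{2\beta^2}}. \tag{4}
$$

*Proof.* Consider the $L\times L$ determinant $D(z)=\det\big(U,v(z_1),\dots,v(z_N)\big)$. We compute $\frac1{N!}\int_{\mathbb T^N}|D|^2$ in two ways.

We have $x_j^p\,v^{(p)}(x_j)/p!=\big(\binom np x_j^n\big)_n$, and $\binom np$ equals $n^p/p!$ plus lower powers of $n$. So the columns $u_{j,p}$ arise from the columns $v^{(p)}(x_j)/p!$ by multiplying by scalars of modulus one and applying unitriangular column operations. The confluent Vandermonde formula therefore gives

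$$
|D(z)|=\prod_{j<l}|x_j-x_l|^{\beta^2}\;\prod_{j,a}|x_j-z_a|^{\beta}\;\prod_{a<b}|z_a-z_b|.
$$

If $A$ has eigenvalues $z_1,\dots,z_N$, then $|P(x_j)|=\prod_a|x_j-z_a|$. Hence Weyl's formula gives

$$
\frac1{N!}\int_{\mathbb T^N}|D|^2=F(x)\prod_{j<l}|x_j-x_l|^{2\beta^2}.
$$

On the other hand, for $0\le n_1,\dots,n_N<L$, the coefficient of $z_1^{n_1}\cdots z_N^{n_N}$ in $D$ is zero if two of the $n_a$ coincide. Otherwise it is, up to sign, the minor of $U$ obtained by deleting rows $n_1,\dots,n_N$. Each maximal minor of $U$ occurs $N!$ times in this way. By Parseval's identity and Cauchy–Binet, $\frac1{N!}\int_{\mathbb T^N}|D|^2=\det G$. ∎

## 3. Polynomiality

For $j\ne l$ put $w_{jl}=x_j/(x_j-x_l)$. Call a sequence $(f_L)_{L\ge1}$ of rational functions *admissible in $x_1,\dots,x_k$* if it is given by a single polynomial, with rational coefficients independent of $L$, in the quantities

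$$
L,\qquad x_j^{L},\qquad x_j^{-L},\qquad w_{jl}\qquad(1\le j,l\le k,\ j\ne l).
$$

Sums and products of admissible sequences are admissible. An admissible sequence in no variables is a polynomial in $L$.

Let $\mathrm{CT}_k f$ be the coefficient of $x_k^0$ in the Laurent expansion of $f$ at $x_k=\infty$. This operation is linear over rational functions of the other variables.

**Lemma 2.** *If $(f_L)$ is admissible in $x_1,\dots,x_k$, then $(\mathrm{CT}_kf_L)$ is admissible in $x_1,\dots,x_{k-1}$.*

*Proof.* For distinct $j,l<k$, clearing denominators verifies the identities

$$
w_{jk}=1-w_{kj},\qquad w_{kj}w_{kl}=w_{kj}w_{jl}+w_{kl}w_{lj}.
$$

Use the first to eliminate every $w_{jk}$. Then apply the second whenever a monomial contains two different factors $w_{kj}$ and $w_{kl}$. Both resulting monomials have fewer factors involving $x_k$, so this process stops. Thus $f_L$ is a finite linear combination of terms

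$$
x_k^{aL}\quad\text{and}\quad x_k^{aL}w_{kj}^{\,r}\qquad(a\in\mathbb Z,\ r\ge1,\ j<k),
$$

with coefficients admissible in $x_1,\dots,x_{k-1}$.

The constant term of $x_k^{aL}$ is $1$ if $a=0$ and $0$ otherwise. Since $w_{kj}^{\,r}=\sum_{n\ge0}\binom{n+r-1}{r-1}(x_j/x_k)^n$, we have, for every $L\ge1$,

$$
\mathrm{CT}_k\big(x_k^{aL}w_{kj}^{\,r}\big)=
\begin{cases}\dbinom{aL+r-1}{r-1}\,x_j^{aL},&a\ge0,\\[2mm] 0,&a<0.\end{cases}
$$

The binomial coefficient is a polynomial in $L$, so all these sequences are admissible. ∎

We apply the lemma to the right side of (4), which is admissible for the following reasons.

- On the torus, $|x_j-x_l|^{-2}=w_{jl}w_{lj}$.
- For $j=l$, the entry (3) is a multiple of a power sum $\sum_{n<L}n^r$, which is a polynomial in $L$.
- For $j\ne l$, put $z=x_j/x_l$ and $w=w_{lj}=1/(1-z)$. Then
$$
\sum_{n=0}^{L-1}n^rz^n=\Big(z\frac d{dz}\Big)^r\big[(1-z^L)\,w\big].
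$$
This is admissible because $z\frac d{dz}$ sends $z^L$ to $Lz^L$ and $w$ to $w^2-w$.

Let $(f_L)$ be the resulting admissible sequence. Since $|P(x)|^2=\det(I-x^{-1}A)\det(I-xA^*)$ on $\mathbb T$, the function $F$ is a Laurent polynomial. For each $L>k\beta$ it agrees with $f_L$ on a dense open subset of $\mathbb T^k$, and hence as a rational function. The integral of a Laurent polynomial over $\mathbb T^k$ is its constant term. So (2) and $k$ applications of Lemma 2 give a polynomial $Q$ with rational coefficients such that

$$
\mathrm{MoM}_N(k,\beta)=\mathrm{CT}_1\cdots\mathrm{CT}_k\,f_L=Q(N+k\beta)\qquad\text{for all }N\ge1. \tag{5}
$$

## 4. The degree and the leading coefficient

**Lemma 3.** *For distinct $x_1,\dots,x_k\in\mathbb T$ and every $J\subseteq\{1,\dots,k\}$,*

$$
L^{-k^2\beta^2}F(x)\le\prod_{j\in J,\ l\notin J}\big(L|x_j-x_l|\big)^{-2\beta^2}.
$$

*Proof.* Put $m=k\beta$. Lemma 1, applied with one point and with $m$ in place of $\beta$, expresses $\mathbb E_N|P(x_j)|^{2m}$ as the determinant of a Gram matrix. Its diagonal entries are at most $L^{2p+1}$, for $0\le p<m$. By the arithmetic–geometric mean inequality and Hadamard's inequality,

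$$
F(x)\le\frac1k\sum_{j=1}^k\mathbb E_N|P(x_j)|^{2m}\le\prod_{p=0}^{m-1}L^{2p+1}=L^{k^2\beta^2}.
$$

This proves the lemma when $J$ or its complement $J^c$ is empty. By (4), it also shows that

$$
\det G\le L^{k^2\beta^2}\prod_{j<l}|x_j-x_l|^{2\beta^2} \tag{6}
$$

for any number $k\ge 1$ of distinct points and any $L>k\beta$.

Now let $J$ and $J^c$ be nonempty. Fischer's inequality gives $\det G\le\det G_J\det G_{J^c}$, where $G_J$ and $G_{J^c}$ are the diagonal blocks belonging to the two sets of points. Each block is itself a matrix of the form (3) with the same $L$, so (6) applies to it. Substituting in (4) gives

$$
F(x)\le L^{(|J|^2+|J^c|^2)\beta^2}\prod_{j\in J,\ l\notin J}|x_j-x_l|^{-2\beta^2}.
$$

This is the claim, since $|J|^2+|J^c|^2=k^2-2|J||J^c|$. ∎

**Proof of the Theorem.** By (4), $F$ depends only on the ratios $x_j/x_l$, so we may fix $x_k=1$ in (2). Substitute $x_j=e^{it_j/L}$, with $t_k=0$, and write $\Phi_L(t)=L^{-k^2\beta^2}F(x)$. Then

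$$
\frac{\mathrm{MoM}_N(k,\beta)}{L^d}=\frac1{(2\pi)^{k-1}}\int_{[-\pi L,\pi L]^{k-1}}\Phi_L(t)\,dt_1\cdots dt_{k-1}. \tag{7}
$$

We discard the null set where two of the $t_j$ coincide, and let $L\to\infty$.

*Pointwise limit.* Divide row $(j,p)$ and column $(j,p)$ of $G$ each by $L^{p+1/2}$, for all $(j,p)$. This divides $\det G$ by $L^{k\beta^2}$ and turns the entries into Riemann sums:

$$
\frac1L\sum_{n=0}^{L-1}\frac{(n/L)^{p+q}}{p!\,q!}\,e^{i(n/L)(t_j-t_l)}\longrightarrow H_{(j,p),(l,q)}.
$$

The remaining power $L^{k(k-1)\beta^2}$ turns the denominator of (4) into $\prod_{j<l}(L|x_j-x_l|)^{2\beta^2}$, and $L|x_j-x_l|\to|t_j-t_l|$. So $\Phi_L(t)$ tends to the integrand of (1). That integrand is strictly positive, because $H(t)$ is the Gram matrix of the linearly independent functions $s\mapsto s^pe^{ist_j}/p!$ in the space of square-integrable functions on $[0,1]$.

*Domination.* For $k=1$ there is no integral, so let $k\ge2$. Let $t$ lie in the domain of (7) and put $R=\max_j|t_j|$. Lemma 3 with $J=\varnothing$ gives $\Phi_L(t)\le1$.

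Suppose that $R\ge2k$. The $k$ numbers $L|x_j-1|=2L|\sin(t_j/(2L))|$ include $0$ and a number that is at least $2R/\pi\ge R/2$. When they are listed in increasing order, two consecutive ones therefore differ by at least $R/(2k)$. Let $J$ be the set of indices below this gap. By the triangle inequality, $L|x_j-x_l|\ge R/(2k)$ for all $j\in J$ and $l\notin J$. There are at least $k-1$ such pairs, so Lemma 3 gives $\Phi_L(t)\le(2k/R)^{2(k-1)}$.

Thus, throughout the domain of (7),

$$
0\le\Phi_L(t)\le\min\big\{1,\ (2k/R)^{2(k-1)}\big\}.
$$

This bound is independent of $L$. It is integrable over $\mathbb R^{k-1}$ because $2(k-1)>k-1$.

*Conclusion.* By (5), (7) and dominated convergence, $Q(L)/L^d\to\gamma_{k,\beta}$, and $0<\gamma_{k,\beta}<\infty$. Hence $Q$ has degree $d$ and leading coefficient $\gamma_{k,\beta}$. The same is true of $Q(N+k\beta)$ as a polynomial in $N$. ∎

## 5. Two remarks

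**Computing the polynomials.** Section 3 is a finite algorithm. For $k=1$ and $\beta=2$, Lemma 1 with $L=N+2$ gives

$$
\mathrm{MoM}_N(1,2)=L\sum_{n<L}n^2-\Big(\sum_{n<L}n\Big)^2=\frac{(N+1)(N+2)^2(N+3)}{12}.
$$

For $k=2$ and $\beta=1$, with $z=x_1/x_2$ and $L=N+2$, it gives

$$
F=-\frac{L^2z}{(1-z)^2}+\frac{z^2\,(z^L-2+z^{-L})}{(1-z)^4}.
$$

In the expansion at $z=0$, only $z^{2-L}(1-z)^{-4}$ contributes to the constant term. Hence $\mathrm{MoM}_N(2,1)=\binom{L+1}3=\binom{N+3}3$. Both results agree with the appendix of [BK].

**The role of Lemma 2.** A fixed rational formula in $x$ and $x^{L}$ does not by itself force a polynomial constant term. For example, the Laurent polynomial $(x^{L+2}-x^{-L})/(x^2-1)$ has constant term $1$ for even $L$ and $0$ for odd $L$. The form of the denominators matters. Lemma 2 justifies the passage to the constant term, a step treated only briefly in [BK, §4].
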